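# Full measures for countably many observables: an exact criterion and a sharp threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $T$ is a continuous map of a compact metric space $X$ with finite topological entropy. The entropy $h(\mu)$ is assumed upper semicontinuous on the set $\mathcal M$ of invariant probability measures.

Let $\Phi=(\phi_j)_{j\ge1}$ be continuous real functions. Put $\Phi(\mu)=(\int\phi_j\,d\mu)_j$ and $\mathrm{Rot}=\Phi(\mathcal M)$. We write $\alpha^{(N)}$ and $\mathrm{Rot}_N$ for projections to the first $N$ coordinates. Let $C_\alpha$ be the set of points where the Birkhoff averages of each $\phi_j$ converge to $\alpha_j$. A *full measure* for $\alpha$ is a $\mu\in\mathcal M$ with $\Phi(\mu)=\alpha$, $\mu(C_\alpha)=1$ and $h(\mu)=h_{\rm top}(C_\alpha)$.

Set
$$\mathcal E(\alpha)=\max\{h(\mu):\Phi(\mu)=\alpha\},$$
and let $\mathrm{Max}(\alpha)$ be the nonempty convex set of maximizers. The function $\mathcal E$ is concave and upper semicontinuous.

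For $q$ in the space $c_{00}$ of finitely supported sequences, put $\psi_q=\sum q_j\phi_j$. Call $q\in\mathbb R^N$ a *level-$N$ multiplier* of $\alpha$ if some equilibrium state $\nu$ of $\psi_q$ has $\Phi(\nu)^{(N)}=\alpha^{(N)}$.

### 1.1 Previous results

For finitely many observables whose linear combinations have unique equilibrium states, every interior vector has an ergodic full measure (Barreira–Saussol–Schmeling [BSS]; see also Climenhaga [C]). For countably many observables, $h_{\rm top}(C_\alpha)=\mathcal E(\alpha)$ under specification-type hypotheses [PS, FLP]. This formula does not produce a measure on $C_\alpha$.

The best existence theorem I know is Holanda's [H, Theorem 2]. It assumes that $T$ is saturated, that a dense set of potentials have unique equilibrium states, and that for some $R>0$:

* **(A1)** $\alpha\in\mathcal W(R)$: for every $N$ there is a level-$N$ multiplier $q^N$, with a unique equilibrium state, such that $\|q^N\|_\infty\le R$.
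* **(A2)** $\sup_x\sum_{j>N}|\phi_j(x)-\alpha_j|\to0$ as $N\to\infty$.
* **(A3)** Every $\sum_j q_j(\phi_j-\alpha_j)$ with $\|q\|_\infty\le R$ has a unique equilibrium state.

It concludes that $\alpha$ has a unique full measure, which is the equilibrium state of a potential in (A3).

If Lipschitz potentials have unique equilibrium states and $\sum\|\phi_j\|_{\rm Lip}<\infty$, this covers $\mathcal W=\bigcup_R\mathcal W(R)$ [H, Proposition 9]. Holanda asks about other $\ell^p$ spaces. He also shows that the *asymptotically deep* vectors, those with $\inf_N\operatorname{dist}(\alpha^{(N)},\partial\mathrm{Rot}_N)>0$, lie in $\mathcal W$, but finds no example of one.

I know of no later improvement. References other than [H] are cited from memory.

### 1.2 New results

Define the pressure defect and the duality gap by
$$D_\psi(\mu)=P(\psi)-h(\mu)-\int\psi\,d\mu,\qquad \Delta_\alpha(q)=P(\psi_q)-q\cdot\alpha-\mathcal E(\alpha).$$
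Both are nonnegative, and
$$D_{\psi_q}(\mu)=\Delta_\alpha(q)\quad\text{for all }\mu\in\mathrm{Max}(\alpha).\tag{1}$$
Let $\mathcal S_\alpha(q)=\{\mu\in\mathcal M:D_{\psi_q}(\mu)\le\Delta_\alpha(q)\}$. Diameters in $\mathcal M$ refer to a fixed weak\* metric.

The *spectral topology* on $\mathrm{Rot}$ is the topology of the graph of $\mathcal E$: convergence means coordinatewise convergence together with convergence of $\mathcal E$. It is Polish (Lemma 2).

The *hyperbolic Hölder case* means that $T$ is a topologically mixing subshift of finite type, expanding map or Anosov diffeomorphism, and that each $\phi_j$ is Hölder. No uniformity in $j$ is required.

**Theorem A (exact criterion and generic existence).**

**(a)** For $\alpha\in\mathrm{Rot}$, the following are equivalent:

1. $\mathrm{Max}(\alpha)$ consists of one measure, which is ergodic and is the only full measure for $\alpha$.
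2. $\inf_{q\in c_{00}}\operatorname{diam}\mathcal S_\alpha(q)=0$.

Let $\mathcal G$ be the set of such $\alpha$.

**(b)** Conditions (A1)–(A3) imply $\alpha\in\mathcal G$ and all conclusions of [H, Theorem 2]. Saturation and dense uniqueness are not needed.

**(c)** If every $\psi_q$ with $q\in c_{00}$ has a unique equilibrium state, then $\mathcal G$ is a dense $G_\delta$ in the spectral topology.

**(d)** In the hyperbolic Hölder case with $\mathrm{Rot}$ infinite-dimensional, the vectors satisfying (A1)–(A3) for some $R$ form a meagre set in that topology.

Theorem A rests on convexity. Our main result is quantitative and needs a dynamical argument. It concerns expansive systems with specification, a class containing all the examples in [H, Remark 1].

Let $T$ be a positively expansive map or an expansive homeomorphism. Fix $\varepsilon>0$ such that orbits staying at distance $\le6\varepsilon$ coincide. Write $d_n$ for the Bowen metric. We use specification with gap $\tau\ge0$ in this form: given points $x_1,\dots,x_r$ and lengths $n_i>\tau$, some $z$ satisfies
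$$d_{n_i-\tau}(T^{n_1+\dots+n_{i-1}}z,\,x_i)\le\varepsilon\qquad(1\le i\le r).\tag{2}$$
The *distortion* of a continuous function $\psi$ is
$$B(\psi)=\sup\{|S_n\psi(x)-S_n\psi(y)|:n\ge1,\ d_n(x,y)\le\varepsilon\}+\tau\operatorname{osc}\psi .$$
It is a seminorm where finite, and in the hyperbolic Hölder case it is finite on every $\psi_q$ when $\varepsilon$ is small.

On a full shift, take the metric $10^{-\min\{n\ge0:x_n\ne y_n\}}$, with $\varepsilon=1/10$ and $\tau=0$. Then $B(\psi)$ is the supremum of the oscillations of $S_n\psi$ on $n$-cylinders.

Convex duality gives $\inf_q\Delta_\alpha(q)=0$ for every $\alpha$. We show that it suffices for the gap to close faster than $e^{-B}$.

**Theorem B (sharp threshold).** Let $T$ be expansive with specification, and let $\alpha\in\mathrm{Rot}$ satisfy
$$\inf\big\{e^{B(\psi_q)}\Delta_\alpha(q):q\in c_{00},\ B(\psi_q)<\infty\big\}=0.\tag{$*$}$$
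Then $\alpha\in\mathcal G$, and its unique full measure has completely positive entropy. If $B(\phi_j)<\infty$ for each $j$, then $(*)$ holds on a dense $G_\delta$ in the spectral topology.

*Completely positive entropy* (the K-property) means that $h_\mu(T,\{A,A^c\})>0$ whenever $0<\mu(A)<1$. It implies ergodicity.

Theorem B assumes no bound on multipliers, no tail condition and no limiting potential. In terms of multipliers it gives the following.

**Corollary.** Let $T$ be expansive with specification, and let every $B(\phi_j)$ be finite. Suppose $\alpha$ has multipliers $q^N$ at all levels. Each of these conditions implies $(*)$:

1. $\liminf_N B(\psi_{q^N})<\infty$.
2. $\liminf_N e^{B(\psi_{q^N})}\sum_{j>N}|q^j_j|\operatorname{osc}\phi_j=0$.
3. For some $b,\kappa>0$, we have $\sum_jB(\phi_j)\le b$, $\operatorname{osc}\phi_j=O(e^{-\kappa j})$ and $\limsup_N\|q^N\|_\infty/N<\kappa/b$.

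Theorem B comes from an inequality that is uniform over all potentials.

**Theorem C (uniform pressure gap).** Let $T$ be expansive with specification. If $\mu\in\mathcal M$ does not have completely positive entropy, there is $c(\mu)>0$ such that
$$P(\psi)-h(\mu)-\int\psi\,d\mu\ \ge\ c(\mu)\,e^{-B(\psi)}\qquad\text{for every continuous }\psi .$$

This quantifies Bowen's uniqueness theorem [B2] and Ledrappier's K-property theorem [L]. The effective uniqueness estimates I know, such as [Ka, RS], concern a fixed potential. Here the point is the optimal dependence on the potential.

**Theorem D (optimality).** Each of the following occurs on a full shift, with locally constant $\phi_j$.

**(a)** We have $\sum_j\|\phi_j\|_{\rm Lip}^p<\infty$ for all $p>1$, and some $\alpha\in\mathcal W$ has no full measure. Yet for every $b>0$, some $q$ has $B(\psi_q)\le b$ and $\Delta_\alpha(q)\le e^{-b}$.

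**(b)** The asymptotically deep vectors that admit a full measure form a non-Borel set.

**(c)** The vectors that admit a full measure are meagre in the product topology of $\mathrm{Rot}$.

By (a), the weight $e^B$ in $(*)$ cannot be replaced by any positive nondecreasing $w(B)$ with $\liminf_{b\to\infty}e^{-b}w(b)=0$. This is the sense in which Theorem B is sharp; I do not claim that $(*)$ is necessary. Part (a) also shows that [H, Proposition 9] extends to no $\ell^p$ with $p>1$.

By (b), deep vectors exist, and no Borel condition on $\alpha$ characterizes the mere existence of a full measure. By (c), the product topology cannot replace the spectral topology in Theorems A and B.

## 2. Proof of Theorem A

**Lemma 1.** An ergodic element of $\mathrm{Max}(\alpha)$ is a full measure. If one exists, all full measures lie in $\mathrm{Max}(\alpha)$. If no ergodic $\mu$ has $\Phi(\mu)=\alpha$, then $\alpha$ has no full measure.

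*Proof.* Every limit of empirical measures of a point of $C_\alpha$ has rotation vector $\alpha$. So $h_{\rm top}(C_\alpha)\le\mathcal E(\alpha)$ by [B1, Theorem 2]. An ergodic $\mu\in\mathrm{Max}(\alpha)$ has $\mu(C_\alpha)=1$, so $h(\mu)\le h_{\rm top}(C_\alpha)$ by [B1, Theorem 1]. This proves the first two claims. Finally, almost every ergodic component of a full measure is carried by $C_\alpha$, and hence has rotation vector $\alpha$. ∎

**Lemma 2.**

1. If $\alpha^{(N)}$ is in the relative interior of $\mathrm{Rot}_N$, then $\alpha$ has a level-$N$ multiplier. The converse holds in the hyperbolic Hölder case.
2. If $q^N$ is a level-$N$ multiplier with equilibrium state $\nu_N$, then $\Delta_\alpha(q^N)=h(\nu_N)-\mathcal E(\alpha)$. If multipliers exist at all levels, this tends to $0$.
3. The spectral topology is Polish, and $\{\beta:\Delta_\beta(q)=0\text{ for some }q\in c_{00}\}$ is dense in it.

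*Proof.* (1) The concave function $v\mapsto\max\{h(\mu):\Phi(\mu)^{(N)}=v\}$ has a supergradient $-q$ at every relative interior point. A maximizing measure at that point is an equilibrium state of $\psi_q$.

Conversely, suppose the equilibrium state $\nu$ of $\psi_q$ projects to the relative boundary. Then for some $w\in\mathbb R^N$ the function $\mu\mapsto\int\psi_w\,d\mu$ is nonconstant and maximal at $\nu$. So $\nu$ is also the equilibrium state of $\psi_{q+w}$. The Gibbs inequalities for these two Hölder potentials [B3, R] show that $S_n\psi_w-n\big(P(\psi_{q+w})-P(\psi_q)\big)$ is uniformly bounded. Thus $\int\psi_w\,d\mu$ is constant on $\mathcal M$, a contradiction.

(2) The identity follows from $P(\psi_{q^N})=h(\nu_N)+q^N\cdot\alpha$. Limit points of $(\nu_N)$ have rotation vector $\alpha$, so $\limsup h(\nu_N)\le\mathcal E(\alpha)$.

(3) The set
$$K=\{(\beta,t):\beta\in\mathrm{Rot},\ -1\le t\le\mathcal E(\beta)\}$$
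is compact, convex and metrizable. The graph of $\mathcal E$ is the complement in $K$ of the closed sets $\{t\le\mathcal E(\beta)-1/n\}$, so it is Polish.

Given $\alpha$ and $N$, choose $\beta\in\mathrm{Rot}$ projecting to the relative interior of $\mathrm{Rot}_N$. By part 1, the vector $\alpha'=(1-1/N)\alpha+\beta/N$ has a level-$N$ multiplier $q$, with equilibrium state $\nu_N$. Then $\Delta_{\Phi(\nu_N)}(q)=0$ and
$$\mathcal E(\Phi(\nu_N))\ge h(\nu_N)\ge\mathcal E(\alpha')\ge(1-1/N)\mathcal E(\alpha).$$
Also $\Phi(\nu_N)\to\alpha$ coordinatewise. By upper semicontinuity, the convergence is spectral. ∎

**Proof of (a).** Assume 2. By equation (1), $\mathrm{Max}(\alpha)\subset\mathcal S_\alpha(q)$ for all $q$, so $\mathrm{Max}(\alpha)=\{\mu\}$. Suppose $\mu=(\mu_1+\mu_2)/2$ with $\mu_1\neq\mu_2$ in $\mathcal M$. Since $D_{\psi_q}$ is affine, every $\mathcal S_\alpha(q)$ contains $\mu$ and at least one $\mu_i$. This contradicts 2. So $\mu$ is ergodic, and Lemma 1 gives 1.

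Assume 1, with $\mathrm{Max}(\alpha)=\{\mu\}$. We follow the proof of Choquet's lemma on slices. The point $p=(\alpha,\mathcal E(\alpha))$ is extreme in $K$. Indeed, let $p$ be the midpoint of $(\beta_1,t_1),(\beta_2,t_2)\in K$, and take $\mu_i\in\mathrm{Max}(\beta_i)$. Then $(\mu_1+\mu_2)/2\in\mathrm{Max}(\alpha)$. Ergodicity gives $\mu_1=\mu_2=\mu$, and hence $(\beta_i,t_i)=p$.

Let $U$ be an open neighbourhood of $\mu$. The set
$$K'=\{(\Phi(\nu),t):\nu\in\mathcal M\setminus U,\ -1\le t\le h(\nu)\}\cup\{(\alpha,-1)\}\subset K$$
is compact and omits $p$. By Milman's converse to the Krein–Milman theorem, its closed convex hull also omits $p$. So there is $(q,s)\in c_{00}\times\mathbb R$ with
$$q\cdot\beta+st<q\cdot\alpha+s\mathcal E(\alpha)\quad\text{for all }(\beta,t)\in K'.$$
Testing at $(\alpha,-1)$ gives $s>0$. Hence $\mathcal S_\alpha(q/s)\subset U$, which proves 2.

**Proof of (b).** Along a subsequence, $q^N\to q^*$ coordinatewise. By (A2), $\psi_{q^N}-q^N\cdot\alpha$ converges uniformly along it to $\psi=\sum q_j^*(\phi_j-\alpha_j)$. Lemma 2(2) gives $P(\psi)=\mathcal E(\alpha)$ and $\mathcal S_\alpha(q^N)\subset\{D_\psi\le\eta_N\}$ with $\eta_N\to0$. These compact sublevel sets shrink to the unique equilibrium state of $\psi$. Now apply (a).

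**Proof of (c).** The compact sets $\{D_{\psi_q}\le t\}$ decrease to $\{D_{\psi_q}\le t_0\}$ as $t\downarrow t_0$. So their diameter is nondecreasing and right-continuous in $t$. Since $\alpha\mapsto\Delta_\alpha(q)$ is spectrally continuous, each set $\{\alpha:\operatorname{diam}\mathcal S_\alpha(q)<1/n\}$ is open. By (a), $\mathcal G$ is a $G_\delta$.

If $\Delta_\alpha(q)=0$, then $\mathcal S_\alpha(q)$ is the set of equilibrium states of $\psi_q$, which is a single point. Density follows from Lemma 2(3).

**Proof of (d).** We may assume (A2) holds for some vector. Then
$$r_N:=\sup_{\beta,\beta'\in\mathrm{Rot}}\sum_{j>N}|\beta_j-\beta'_j|\longrightarrow0.$$
Equilibrium states depend continuously on $q\in\mathbb R^N$, so $\mathcal W(R)$ is closed. It suffices to show that its spectral interior is empty.

Let $\beta\in\mathcal W(R)$ have multipliers $q^N$, and let $\beta'\in\mathrm{Rot}$. From $\Delta_{\beta'}(q^N)\ge0$ and $\Delta_\beta(q^N)\to0$ we get
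$$\mathcal E(\beta')\le\mathcal E(\beta)+R\|\beta-\beta'\|_1.\tag{3}$$

Suppose $\alpha$ is an interior point of $\mathcal W(R)$. Put $F=\{\beta\in\mathrm{Rot}:\beta^{(N)}=\alpha^{(N)}\}$. Using upper semicontinuity, choose $\eta>0$ and $N$ so that $Rr_N\le\eta/2$ and every $\beta\in F$ with $\mathcal E(\beta)>\mathcal E(\alpha)-\eta$ lies in $\mathcal W(R)$.

By (3), $\mathcal E|_F$ takes no value in $(\mathcal E(\alpha)-\eta,\ \mathcal E(\alpha)-\eta/2)$. A finite concave upper semicontinuous function is continuous on segments. Hence $\mathcal E\ge\mathcal E(\alpha)-\eta/2$ on $F$, and so $F\subset\mathcal W(R)$.

Choose $N'>N$ with $\dim\mathrm{Rot}_{N'}>\dim\mathrm{Rot}_N$. The affine hull of $\mathrm{Rot}_{N'}$ contains a line through $\alpha^{(N')}$ on which the first $N$ coordinates are constant. This line meets the relative boundary of $\mathrm{Rot}_{N'}$. By Lemma 2(1), some $\beta\in F$ has no level-$N'$ multiplier, a contradiction. ∎

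## 3. Proof of Theorem C

We take two independent orbits and repeatedly exchange their tails, cutting each at its own random time. An exchange costs at most $2B(\psi)$ in the Birkhoff sum. With $n$ choices for each cut, it gains $2\log n-O(1)$ in entropy, because a zero-entropy factor lets us locate both cuts afterwards.

This is an energy–entropy argument in the tradition of Landau (see [SS]). Concatenating typical orbit segments to prove uniqueness also appears in [Pa].

We write $H$ for Shannon entropy and use three standard facts.

**(E1)** For continuous $f$, uniform expansivity gives
$$\omega_f(m):=\sup\Big\{\sum_{j<m}|f(T^jx)-f(T^jy)|:d_m(x,y)\le6\varepsilon\Big\}=o(m).$$

**(E2)** A finite Borel partition $\xi$ whose atoms have $d_m$-diameter at most $6\varepsilon$ generates for $T^m$. Hence $H_\mu(\xi)\ge m\,h(\mu)$.

**(E3)** Given $\psi$, $m$ and $\eta>0$, there is a Borel map $\pi_{m,\eta}:X\to X$ with finite image such that distinct image points are at $d_m$-distance at least $\eta$, and
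$$d_m(x,\pi_{m,\eta}x)<\eta,\qquad S_m\psi(\pi_{m,\eta}x)\ge S_m\psi(x).$$
To construct it, choose a maximizer of $S_m\psi$ on the compact set of unassigned points. Assign to it all unassigned points in its open $\eta$-ball, and repeat.

### Step 1. Constants independent of the potential

Choose $A$ with $0<\mu(A)<1$ and $h_\mu(T,\{A,A^c\})=0$. Put $a=\mathbf 1_A$ and define $\delta>0$ by
$$6\delta=\iint|a(x)-a(y)|\,d\mu(x)\,d\mu(y).$$
By Birkhoff's theorem for $T\times T$, there are $\gamma>0$ and $L_0$ such that, with $\mu\times\mu$-probability at least $2\gamma$,
$$\sum_{j<\ell}|a(T^jx)-a(T^jy)|\ge5\delta\ell\quad\text{for all }\ell\ge L_0.\tag{4}$$
Choose a continuous $f:X\to[0,1]$ such that $u=|f-a|$ satisfies $\int u\,d\mu\le\gamma\delta/4$. By (E1), choose an integer $L>\max(L_0,\tau)$ with
$$\omega_f(\ell-\tau)+\tau\le\delta\ell\quad\text{for all }\ell\ge L.\tag{5}$$
Fix a finite Borel partition $\zeta$ into sets of diameter less than $\varepsilon$. Put $C_0=\log2+2\tau\log\#\zeta$, and choose $C_1\ge1$ with
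$$\tfrac\gamma2\log(\gamma C_1^2/2)\ge C_0+1.\tag{6}$$

Now fix $\psi$. We may assume $B=B(\psi)<\infty$. Put
$$n=\lceil C_1e^B\rceil,\qquad M=(2k+2)nL.$$
We will let $k\to\infty$ with everything else fixed.

### Step 2. Random exchanges

Let $x,y$ be independent with law $\mu$. For $1\le i\le k$, let $J_i=\{2inL+jL:0\le j<n\}$. Call $(s,t)\in J_i^2$ *good* if, for all $L\le\ell\le nL$:

* **(G1)** Each of the sums $\sum_{j=s-\ell}^{s-1}u(T^jx)$, $\sum_{j=s}^{s+\ell-1}u(T^jx)$, $\sum_{j=t-\ell}^{t-1}u(T^jy)$ and $\sum_{j=t}^{t+\ell-1}u(T^jy)$ is at most $\delta\ell$.
* **(G2)** $\sum_{j<\ell}|a(T^{s+j}x)-a(T^{t+j}y)|\ge5\delta\ell$.

Apply the maximal ergodic inequality in the natural extension, in both time directions. Each of the four conditions in (G1) fails for some $\ell$ with probability at most $\gamma/4$. Since $(T^sx,T^ty)$ has law $\mu\times\mu$, (4) shows that each pair is good with probability at least $\gamma$.

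Let $Q_i$ be the set of good pairs in $J_i^2$, and let $I=\{i:\#Q_i\ge\gamma n^2/2\}$. The variable $\#Q_i/n^2\in[0,1]$ has mean at least $\gamma$. So $r=\#I$ satisfies
$$\mathbb E r\ge\gamma k/2.\tag{7}$$
Given $x,y$, choose one pair uniformly and independently from each $Q_i$ with $i\in I$. List them in order as $\Gamma=((s_1,t_1),\dots,(s_r,t_r))$. Put $s_0=t_0=0$ and $s_{r+1}=t_{r+1}=M$.

Let $\hat x=\pi_{M,3\varepsilon}x$ and $\hat y=\pi_{M,3\varepsilon}y$. By independence and (E2),
$$H(\hat x,\hat y,\Gamma)\ge H(\hat x)+H(\hat y)+H(\Gamma\mid x,y)\ge2Mh(\mu)+(\mathbb Er)\log(\gamma n^2/2).\tag{8}$$

For $0\le l\le r$, let $\mathsf x_l$ be the orbit segment of $\hat x$ over $[s_l,s_{l+1})$, and $\mathsf y_l$ that of $\hat y$ over $[t_l,t_{l+1})$. All these segments have length greater than $nL$. Form two strands of $r+1$ segments each:
$$\mathsf x_0\,\mathsf y_1\,\mathsf x_2\,\mathsf y_3\cdots\qquad\text{and}\qquad \mathsf y_0\,\mathsf x_1\,\mathsf y_2\,\mathsf x_3\cdots .$$
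Apply (2) to the first strand followed by the second, a list of total length $2M$. This gives a point $z$, which we choose as a function of the finite-valued variable $(\hat x,\hat y,\Gamma)$. Let $\hat z=\pi_{2M,\varepsilon/2}z$.

Each segment loses at most $B$ in the Birkhoff sum. Together with (E3), this gives
$$S_{2M}\psi(\hat z)\ge S_M\psi(x)+S_M\psi(y)-(2r+2)B.\tag{9}$$
Except at the last $\tau$ times of each segment, the orbit of $\hat z$ is at distance less than $3\varepsilon/2$ from that segment. It is therefore within $6\varepsilon$ of the corresponding segment of $x$ or $y$.

### Step 3. Recovering the cuts

Let $\Sigma$ record the following data:

* the set $I$;
* the time at which the second strand starts;
* the names $(a(T^jx))_{j<M}$ and $(a(T^jy))_{j<M}$;
* the atoms of $\zeta$ containing the last $\tau$ points of each segment.

The names have entropy $o(k)$, because $h_\mu(T,\{A,A^c\})=0$. The starting time has entropy at most $\log(2M)$. Hence
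$$H(\Sigma)\le C_0k+o(k).\tag{10}$$

**Claim.** $(\hat z,\Sigma)$ determines $(\hat x,\hat y,\Gamma)$.

Take two outcomes $(x,y,\Gamma)$ and $(x',y',\Gamma')$ with the same $(\hat z,\Sigma)$. Let $1\le l\le r$, and suppose their cuts of index less than $l$ agree. Since the starting times of both strands are known, $\mathsf x_{l-1}$ begins at the same time along $\hat z$ in both outcomes. So does $\mathsf y_{l-1}$.

Suppose $s_l\ne s_l'$, say $s_l<s'_l$. Both lie in the same $J_i$, so $\ell=s_l'-s_l$ lies in $[L,nL)$. Let $p$ be the time along $\hat z$ at which $\mathsf y_l$ begins in the first outcome. In the second outcome, $\hat z$ is then still following $x'$, and is at its time $s_l$. Thus
$$d_{\ell-\tau}(T^p\hat z,T^{t_l}y)\le6\varepsilon,\qquad d_{\ell-\tau}(T^p\hat z,T^{s_l}x')\le6\varepsilon.$$
By (5) and the triangle inequality,
$$\sum_{j<\ell}|f(T^{s_l+j}x')-f(T^{t_l+j}y)|\le2\delta\ell.$$
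Apply (G1) backwards from $s'_l$ for $x'$, and forwards from $t_l$ for $y$. This gives
$$\sum_{j<\ell}|a(T^{s_l+j}x')-a(T^{t_l+j}y)|\le4\delta\ell.$$
But $x$ and $x'$ have the same name, so this contradicts (G2) for $(s_l,t_l)$.

Hence $s_l=s_l'$. The same argument on the other strand gives $t_l=t'_l$. By induction, $\Gamma=\Gamma'$.

Now $d(T^j\hat x,T^j\hat x')<3\varepsilon$ for all $j<M$. At shadowed times this follows by comparison with $\hat z$, and at the other times from the recorded atoms of $\zeta$. By separation, $\hat x=\hat x'$. Likewise $\hat y=\hat y'$. This proves the claim.

### Step 4. Comparing entropy and pressure

The variable $\hat z$ takes values in the separated set $E=\pi_{2M,\varepsilon/2}(X)$. Jensen's inequality and the definition of pressure give
$$H(\hat z)+\mathbb E\,S_{2M}\psi(\hat z)\le\log\sum_{w\in E}e^{S_{2M}\psi(w)}\le2MP(\psi)+o(k).$$
By the claim, $H(\hat x,\hat y,\Gamma)\le H(\hat z)+H(\Sigma)$. Combining these inequalities with (8), (9) and (10), we obtain
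$$2M\,D_\psi(\mu)\ge(\mathbb Er)\big(\log(\gamma n^2/2)-2B\big)-C_0k-o(k).$$
By (6), (7) and the choice of $n$, the right side is at least $k-o(k)$. Divide by $2M=4(k+1)nL$ and let $k\to\infty$:
$$D_\psi(\mu)\ge\frac1{4nL}\ge\frac{e^{-B}}{8C_1L}.$$
Neither $C_1$ nor $L$ depends on $\psi$. ∎

## 4. Proofs of Theorem B and the Corollary

**Theorem B.** Assume $(*)$. By (1) and Theorem C, every $\mu\in\mathrm{Max}(\alpha)$ has completely positive entropy, and so is ergodic. A nonempty convex set of ergodic measures is a single point. Lemma 1 gives $\alpha\in\mathcal G$.

If all $B(\phi_j)$ are finite, the set defined by $(*)$ is
$$\bigcap_{n\ge1}\ \bigcup_{q\in c_{00}}\{\alpha:e^{B(\psi_q)}\Delta_\alpha(q)<1/n\}.$$
This is a spectral $G_\delta$, and it is dense by Lemma 2(3). ∎

**Corollary.** Case 1 follows from Lemma 2(2). For case 2, test the potential $\psi_{q^j}$ against $\nu_{j-1}$ in the variational principle:
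$$h(\nu_{j-1})-h(\nu_j)\le q_j^j\Big(\alpha_j-\int\phi_j\,d\nu_{j-1}\Big)\le|q_j^j|\operatorname{osc}\phi_j.$$
Summing and using Lemma 2(2) gives $\Delta_\alpha(q^N)\le\sum_{j>N}|q^j_j|\operatorname{osc}\phi_j$.

In case 3, we have $\|q^N\|_\infty\le\theta N$ for large $N$, with $0<\theta<\kappa/b$. The expression in case 2 is then $O(Ne^{(b\theta-\kappa)N})$, which tends to $0$. ∎

For instance, take $\phi_j=4^{-j}\mathbf 1_{[0^{j-1}1]}$ on the 2-shift, as in [H, Example 1]. Occurrences of $0^{j-1}1$ cannot overlap, so $B(\phi_j)\le4^{-j}$. Also $B(\phi_1)=0$. We may therefore take $b=1/12$ and $\kappa=\log4$. Boundedness of the multipliers can thus be relaxed to $\|q^N\|_\infty\le16N$.

## 5. Proof of Theorem D

Shifts are one-sided and indexed from $0$. Let $\Omega=\{\pm1\}^{\mathbb N_0}$, with uniform Bernoulli measure $m$. Lipschitz norms include the supremum norm and refer to the usual metric $2^{-n}$.

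### (a) The threshold is sharp

Let $X=\Omega\times\Omega$, with points $(y,z)$, and let $\chi=\mathbf 1_{\{y_0\ne y_1\}}$. Write $2j-1=\sum_{i\in F_j}2^i$ in binary, and put $g_j(z)=\prod_{i\in F_j}z_i$. Then
$$\int g_j\,dm=0,\qquad \|g_j\|_{\rm Lip}=O(j),\qquad B(g_j)\le2\log_2(2j).$$
Let $\Phi=(y_0,\phi_1,\phi_2,\dots)$, where
$$\phi_j=c_j(\chi+j^{-6}g_j),\qquad c_j=\frac{\log(j+2)}j.$$
The Lipschitz norms are $O(c_j)$, so they are $p$-summable for every $p>1$. Take $\alpha=0$.

*There is no full measure.* If $\Phi(\mu)=0$, then $\int\chi\,d\mu\le j^{-6}$ for all $j$. So $y$ is almost surely a constant sequence. Since $\int y_0\,d\mu=0$, the measure $\mu$ is not ergodic, and Lemma 1 applies. Also $h(\mu)\le\log2$, with equality for $\frac12(\delta_{+^\infty}+\delta_{-^\infty})\times m$, whose rotation vector is $0$. Hence $\mathcal E(0)=\log 2$.

*The gap.* Given $b>0$, choose $b'\in(0,b)$ with $\log(1+e^{-b'})<e^{-b}$. Take $\psi_q=-b'(\chi+j^{-6}g_j)$. We have $B(\chi)=1$ and $P(-b'\chi)=\log2+\log(1+e^{-b'})$. So as $j\to\infty$,
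$$B(\psi_q)\to b',\qquad \Delta_0(q)\to\log(1+e^{-b'}).$$
A large $j$ gives the required $q$.

*The multipliers are bounded.* Pressure is analytic on the Banach space of Lipschitz functions on $\Omega$. Its first derivative is integration against the equilibrium state, and its second derivative is the asymptotic covariance [R, PP].

The sets $F_j$ are distinct and all contain $0$. So $\int g_i\,(g_j\circ\sigma^n)\,dm$ equals $\delta_{ij}$ for $n=0$ and vanishes for $n\ge1$. Therefore
$$P_N(t)=P\Big(\sum_{j\le N}t_jg_j\Big)$$
has gradient $0$ and identity Hessian at $t=0$.

Let $N$ be large and $\|t\|_\infty\le2N^{-6}$. Then $\|\sum t_jg_j\|_{\rm Lip}=O(N^{-4})$, so each Hessian entry is $\delta_{ij}+O(N^{-2})$. Thus $\nabla P_N-\mathrm{id}$ is $O(1/N)$-Lipschitz on this cube in the supremum norm. By the contraction principle, for $\|v\|_\infty\le N^{-6}$ the equation $\nabla P_N(t)=v$ has a solution, continuous in $v$, with
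$$\|t-v\|_\infty=O(\|v\|_\infty/N).$$

Apply this to $v_j=-\eta j^6$, where $0<\eta\le\eta_N:=200N^{-13}\log N$. Put $r_j=-j^6t_j$. Then
$$r_j=\eta j^{12}+O(\eta N^{11}),\qquad s(\eta):=\sum_{j\le N}r_j=\eta N^{13}\big(\tfrac1{13}+O(\tfrac1N)\big).$$
As $\eta\to0$ we have $s(\eta)\to0$. For large $N$ we also have $s(\eta_N)>13\log N>\log(1/\eta_N)$. So some $\eta$ satisfies $s(\eta)=\log\frac{1-\eta}\eta$.

For this $\eta$, put $q_j=-r_j/c_j$ for $j\le N$, and give $y_0$ coefficient $0$. Then
$$\psi_q=-s(\eta)\chi+\sum_{j\le N}t_jg_j.$$
Its equilibrium state is a product. The first factor is the symmetric Markov chain with switching probability $\eta$. The second gives $g_j$ the mean $-\eta j^6$. Hence $y_0,\phi_1,\dots,\phi_N$ all have mean $0$, and
$$|q_j|\le2\eta_NN^{12}/c_N\le400.$$

Projections map relative interiors into relative interiors. So Lemma 2(1) supplies multipliers at the finitely many remaining levels. Thus $0\in\mathcal W$. ∎

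### (b) Deep vectors and a non-Borel set

Let $\mathcal C=\{0,1\}^{\mathbb N_0}$, and let $A\subset\mathcal C$ be analytic but not Borel. The set $\mathcal N\subset\mathcal C$ of sequences with infinitely many ones is homeomorphic to Baire space. So there is a closed $F\subset\mathcal C^2$ with
$$A=\{t:(t,b)\in F\text{ for some }b\in\mathcal N\}.$$
We may assume $F\supset\mathcal C\times\{0^\infty\}$.

We use a variant of Keane's generalized Morse sequences [Ke]. Let $Y=\mathcal C\times\Omega$, and let $\lambda$ be the valuation on the 3-adic integers $\mathbb Z_3$. Let $Z_{t,b}$ consist of the $(u,v)\in Y$ for which some $\omega\in\mathbb Z_3$ satisfies
$$u_n=t_{\lambda(\omega+n)},\qquad v_{n+1}=(-1)^{b_{\lambda(\omega+n)}}v_n\qquad\text{whenever }n\ge0,\ \omega+n\ne0.$$
These conditions are closed in $(t,b,\omega,u,v)$. So each $Z_{t,b}$, and $Z=\bigcup_{(t,b)\in F}Z_{t,b}$, is a nonempty subshift.

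A word of $Z$ of length $3^k$ is determined by $\omega\bmod3^k$, the first $k$ digits of $t$ and $b$, the sign $v_0$, and two bits at the one position of valuation at least $k$. There are at most $8\cdot12^k$ such words, so $Z$ has zero entropy.

*Averages on $Z_{t,b}$.* The average of $u$ is $\theta(t)=\sum_l2t_l3^{-l-1}$, and $\theta$ is injective.

Call $v_{n+1}\dots v_{n+3^k}$ a $k$-block if $3^k$ divides $\omega+n$. By induction, a $k$-block has equal first and last entries, and a $(k+1)$-block has the form $(w,(-1)^{b_k}w,w)$ with $w$ a $k$-block. So a $k$-block has average $\pm3^{-(b_0+\dots+b_{k-1})}$.

If $b\in\mathcal N$, the average of $v$ is therefore $0$. If $b\notin\mathcal N$ and $k$ is large, consecutive $k$-blocks agree with at most one exception, so the average of $v$ exists and is nonzero. It follows that
$$t\in A\iff\text{some ergodic measure on $Z$ gives }(u_0,v_0)\text{ the mean }(\theta(t),0).\tag{11}$$

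*The observable.* Let $\chi_j$ be the indicator that the first $j$ symbols of $(u,v)$ do not form a word of $Z$. Then $\chi_j\uparrow\mathbf 1_{Y\setminus Z}$. On $X=Y\times\Omega$, with points $(u,v,z)$, put
$$\Phi=\big(u_0,\ v_0,\ (4^j\chi_j+2^{j+1}z_0z_j)_{j\ge1}\big),\qquad\alpha(t)=(\theta(t),0,0,\dots).$$

Let $m_j^\pm$ be the stationary measure on $\Omega$ obtained by concatenating independent blocks $(w,\pm w)$, with $w$ uniform in $\{\pm1\}^j$, and randomizing the phase. Then $\int z_0z_i\,dm_j^\pm=\pm\frac12\delta_{ij}$ for $i\ge1$. For any $a\in[-1,1]^{\mathbb N}$, the measure
$$\sum_{j\ge1}2^{-j}\Big(\frac{1+a_j}2m_j^++\frac{1-a_j}2m_j^-\Big)$$
gives $2^{j+1}z_0z_j$ the mean $a_j$. Also $Z$ contains the four fixed points of $Y$. Taking product measures gives
$$\mathrm{Rot}\supset[0,1]\times[-1,1]\times[-1,1]^{\mathbb N}.$$
So $\alpha(t)$ is asymptotically deep for every nonconstant $t$.

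If $\Phi(\mu)=\alpha(t)$, then $\int\chi_j\,d\mu\le2^{1-j}$ for all $j$. So the $Y$-marginal of $\mu$ is carried by $Z$, and $h(\mu)\le\log2$.

If $t\notin A$, no such $\mu$ is ergodic, by (11). If $t\in A$, take the ergodic measure $\rho$ from (11). Then $\rho\times m$ is an ergodic element of $\mathrm{Max}(\alpha(t))$.

By Lemma 1, $\alpha(t)$ has a full measure exactly when $t\in A$. The map $t\mapsto\alpha(t)$ is continuous and $A\setminus\{0^\infty,1^\infty\}$ is not Borel. This proves (b). ∎

### (c) The product topology

Keep the notation of (b). For each $j\ge0$, the parts of $Z$ with $t_j=0$ and with $t_j=1$ are compact. They are disjoint because $\theta$ is injective. Choose a clopen $U_j\subset Y$ containing the second and missing the first. On $Y\times\Omega$, put
$$\Phi=\big(z_0,\ (\mathbf 1_{U_j}\mathbf 1_{\{z_0=z_1\}})_{j\ge0}\big).$$
Products of invariant measures on $Z_{t,0^\infty}$ with $\delta_{\pm^\infty}$ realize every vector $(\pm1,t)$. Since $\mathrm{Rot}$ is closed and convex, it equals $[-1,1]\times[0,1]^{\mathbb N_0}$.

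The vectors $(s,(a_j))$ with $|s|<1$ and $\sup_ja_j=1$ form a dense $G_\delta$ in the product topology. A measure with such a rotation vector has $z_0=z_1$ almost surely. Then $z_0$ is a nonconstant invariant function, so the measure is not ergodic. By Lemma 1, none of these vectors has a full measure. ∎

## References

* [BSS] L. Barreira, B. Saussol, J. Schmeling, *Higher-dimensional multifractal analysis*, J. Math. Pures Appl. 81 (2002).
* [B1] R. Bowen, *Topological entropy for noncompact sets*, Trans. Amer. Math. Soc. 184 (1973).
* [B2] R. Bowen, *Some systems with unique equilibrium states*, Math. Systems Theory 8 (1974/75).
* [B3] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470 (1975).
* [C] V. Climenhaga, *Topological pressure of simultaneous level sets*, Nonlinearity 26 (2013).
* [FLP] A. Fan, L. Liao, J. Peyrière, *Generic points in systems of specification and Banach valued Birkhoff ergodic average*, Discrete Contin. Dyn. Syst. 21 (2008).
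* [H] C. E. Holanda, *Ergodic full measures and entropy spectrum for countable observables on compact spaces*, arXiv (November 2026).
* [Ka] S. Kadyrov, *Effective uniqueness of Parry measure and exceptional sets in ergodic theory*, Monatsh. Math. 178 (2015).
* [Ke] M. Keane, *Generalized Morse sequences*, Z. Wahrsch. Verw. Gebiete 10 (1968).
* [L] F. Ledrappier, *Mesures d'équilibre d'entropie complètement positive*, Astérisque 50 (1977).
* [Pa] R. Pavlov, *On non-uniform specification and uniqueness of the equilibrium state in expansive systems*, Nonlinearity 32 (2019).
* [PP] W. Parry, M. Pollicott, *Zeta functions and the periodic orbit structure of hyperbolic dynamics*, Astérisque 187–188 (1990).
* [PS] C.-E. Pfister, W. Sullivan, *On the topological entropy of saturated sets*, Ergodic Theory Dynam. Systems 27 (2007).
* [R] D. Ruelle, *Thermodynamic Formalism*, Addison-Wesley (1978).
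* [RS] R. Rühr, O. Sarig, *Effective intrinsic ergodicity for countable state Markov shifts*, Israel J. Math. 251 (2022).
* [SS] B. Simon, A. Sokal, *Rigorous entropy-energy arguments*, J. Stat. Phys. 25 (1981).
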